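\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\xrightarrow}
\newcommand{\fee}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Interrupt Timed Automata: Clock Elimination and Short Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard, Haddad and Sassolas showed that Interrupt Timed Automata (ITA)
have effectively regular untimed languages, and that their reachability
problem can be solved in NEXPTIME, and in PTIME for a fixed number of
clocks. We give a short proof of these results for the full model,
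including timing policies and updates of suspended clocks.

We first show that the highest clock can be removed, by storing a test point
for it in the control state. The argument takes place on a single real line.
Repeating it gives a bisimilar finite automaton, hence regularity and the
PTIME bound.

We then bound the length of shortest runs by one cutting rule. This gives the
NEXPTIME bound without a translation to automata with restricted updates.
\end{abstract}

\section{Introduction}

\subsection{Context}

Reachability is decidable for timed automata~\cite{AD94}, but not when clocks
can be freely stopped and resumed~\cite{HKPV98}. Interrupt Timed Automata
(ITA), due to B\'erard and Haddad~\cite{BH09}, allow clocks to be stopped
according to a hierarchy of levels. The main result on this model was
obtained by B\'erard, Haddad and
Sassolas~\cite[Theorems~1 and~2, Proposition~2]{BHS12}:
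\begin{quote}
\emph{Every ITA has an effectively regular untimed language. Reachability can
be decided in NEXPTIME, and in PTIME for each fixed number of clocks.}
\end{quote}

Their proof has two parts. The first one builds a class graph. A saturation
procedure across the levels produces one set of expressions per level, and a
class is a state together with a preorder on each relevant set. The
expressions are counted by a backward induction, the classes are counted with
Zaslavsky's bound on hyperplane arrangements~\cite{Zas75}, and equality of
classes is tested by linear programming. The second part translates an ITA
into the subclass ITA$_-$, where suspended clocks are not updated, and bounds
the length of shortest runs in that subclass.

Later work has extended the model. The class graph was adapted to auxiliary
clocks and parameters in~\cite{BHJL16}. Polynomial guards were treated by
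cylindrical algebraic decomposition in~\cite{BHPSS21}, and a combinatorial
argument then placed reachability for that extension in
EXPSPACE~\cite{BH22}. The proofs of regularity that we know of all construct
a finite partition of the whole space of valuations.

\subsection{Contributions}

We prove the result above from one lemma on compositions of updates, one
construction and one counting lemma. The only external result used is that
linear programming is in polynomial time, and it is needed only for the
NEXPTIME bound.

\paragraph{The model.}
We view an ITA as a \emph{triangular automaton}, in which states have neither
levels nor policies and guards are closed under boolean operations
(Section~\ref{sec:model}). This class is suited to an induction on the number
of clocks.

\paragraph{Regularity.}
We show that a triangular automaton with $n$ clocks is bisimilar to one with
$n-1$ clocks (Section~\ref{sec:regular}). The lower clocks keep their exact
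values, so whatever must be known about them is simply tested by a guard.
There is thus no class to define, to count or to compare. One elimination has
polynomial cost when $n$ is fixed, so the PTIME bound follows at once.

\paragraph{Reachability problem.}
We bound the length of shortest runs directly in the given automaton
(Section~\ref{sec:short}). A single cutting rule replaces the translation to
ITA$_-$ and the three cases of the counting lemma of~\cite{BHS12}.

\paragraph{Ideas from earlier work.}
The test points are those of the quantifier elimination method of Ferrante
and Rackoff~\cite{FR75}; see also~\cite{LW93}. Several ideas come
from~\cite{BH09,BHS12}: comparing a clock with a finite set of expressions
closed under updates, storing expressions in control states, counting
expressions through the size of their coefficients, and shortening a run
level by level before checking it with a linear program. What we add is the
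elimination of one clock as a transformation of automata, and a cutting
argument which tolerates updates of suspended clocks.

\section{Interrupt Timed Automata}\label{sec:model}

\subsection{Notations}

For $k\geq 0$, let $X_k=\{x_1,\dots,x_k\}$ be a set of clocks. An
\emph{expression} over $X_k$ is an affine function $\sum_{i\leq k}a_ix_i+b$
whose coefficients $a_1,\dots,a_k,b$ are rational. A \emph{comparison} has
the form $C\bowtie C'$, with $C,C'$ expressions and
${\bowtie}\in\{<,\leq,=,\geq,>\}$. A \emph{guard} is a boolean combination of
comparisons. A \emph{valuation} of $X_n$ is a vector
$v=(v_1,\dots,v_n)\in\R^n$.

An \emph{update} is a map $u=(u_1,\dots,u_n)$ from $\R^n$ to $\R^n$ in which
each $u_k$ is either $x_k$ or an expression over $X_{k-1}$. In the second
case we say that $u$ \emph{assigns} $x_k$. Updates are triangular: the first
$k$ coordinates of $u(v)$ depend only on the first $k$ coordinates of $v$.

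\subsection{ITA and triangular automata}

We recall the model of~\cite{BHS12}, leaving out the atomic propositions on
states, which play no role here.

\begin{definition}
An \emph{ITA} $\A$ with $n$ clocks over a finite alphabet $\Sigma$ has a
finite set of states, an initial state $q_0$, a set of final states and a
finite set of transitions. Each state $q$ has a level
$\lambda(q)\in\{1,\dots,n\}$ and is \emph{lazy}, \emph{urgent} or
\emph{delayed}. In a transition $q\tr{\fee,a,u}q'$, the guard $\fee$ is a
conjunction of comparisons over $X_{\lambda(q)}$, the label $a$ is in
$\Sigma\cup\{\eps\}$, and $u$ is an update with $u_k=0$ for
$k>\min(\lambda(q),\lambda(q'))$.
\end{definition}

Configurations are triples $(q,v,\beta)$, where $\beta\in\{\top,\bot\}$ tells
whether time has passed since the last transition. The initial one is
$(q_0,\mathbf 0,\bot)$. Unless $q$ is urgent, a \emph{time step} adds some
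$d>0$ to $x_{\lambda(q)}$ and sets $\beta$ to $\top$. Unless $q$ is delayed
and $\beta=\bot$, a transition $q\tr{\fee,a,u}q'$ with $v\models\fee$ gives a
\emph{discrete step} to $(q',u(v),\bot)$, labeled by $a$. Time steps of
duration $0$ change nothing and are omitted. The \emph{untimed language}
consists of the words of $\Sigma^*$ read along the finite sequences of steps
from the initial configuration to a final state. The \emph{reachability
problem} asks whether a given state can be reached from the initial
configuration.

\begin{definition}
A \emph{triangular automaton} $\B=\langle Q,q_0,F,\Delta\rangle$ with
$n\geq0$ clocks has a finite set of states $Q$, an initial state $q_0$, final
states $F\subseteq Q$ and a finite set of edges $\Delta$. Its configurations
are the pairs $(q,v)\in Q\times\R^n$, the initial one being
$(q_0,\mathbf 0)$. Steps carry labels in $\Sigma\cup\{\eps,\theta\}$, where
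the new symbol $\theta$ stands for the passing of time. Edges are of two
kinds.
\begin{itemize}
\item A \emph{discrete edge} $q\tr{\fee,a,u}q'$ has any guard $\fee$ over
  $X_n$, any label $a$ and any update $u$. It gives a step labeled by $a$
  from $(q,v)$ to $(q',u(v))$ whenever $v\models\fee$.
\item A \emph{delay edge} $q\tr{k}q'$ has a level $k\in\{1,\dots,n\}$. For
  every $y>v_k$, it gives a step labeled by $\theta$ from $(q,v)$ to
  $(q',(v_1,\dots,v_{k-1},y,0,\dots,0))$.
\end{itemize}
A \emph{run} is a finite sequence of steps from the initial configuration.
The language of $\B$ is obtained by erasing $\eps$ and $\theta$ from the
labels of the runs ending in $F$.
\end{definition}

The \emph{size} $N$ of $\B$ is the length of its encoding, with numerators
and denominators in binary. We assume that $N$ exceeds $n$, $|Q|$, $|\Delta|$
and the number of comparisons. Two automata are \emph{bisimilar} if some
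relation between their configurations relates the initial ones and has the
following properties: related configurations are both final or both non
final, and each step from either of them is matched by a step from the other,
with the same label and a related target. Bisimilarity is transitive and
preserves the language.

\paragraph{From ITA to triangular automata.}
Given an ITA $\A$, let $\B_\A$ have the states $(q,\beta)$, with
$(q_0,\bot)$ initial and $(q,\beta)$ final when $q$ is. It has the delay
edges $(q,\beta)\tr{\lambda(q)}(q,\top)$ for $q$ not urgent. For each
transition $q\tr{\fee,a,u}q'$, it has the discrete edges
$(q,\beta)\tr{\fee,a,u}(q',\bot)$, except when $q$ is delayed and
$\beta=\bot$. In a reachable configuration, the clocks above the level of the
current state are null, so the resets made by delay edges have no effect.
Hence $\A$ and $\B_\A$ have the same runs, once durations are replaced by
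$\theta$. The automaton $\B_\A$ is built in polynomial time, has the same
clocks as $\A$, and its guards are conjunctions.

\section{Regularity of untimed languages}\label{sec:regular}

We first check that updates have only finitely many compositions. We then
remove the highest clock (Proposition~\ref{prop:elim}), and iterate this
construction to get a finite automaton (Theorem~\ref{thm:regular}).

\subsection{The monoid of updates}

The \emph{monoid} of a triangular automaton is the set $M$ of all maps
obtained by composing its updates, including the identity. We write
$m=(m_1,\dots,m_n)$ for $m\in M$; each $m_k$ is an expression over $X_k$. The
first bound below serves for a fixed number of clocks, and the second one for
NEXPTIME.

\begin{lemma}\label{lem:monoid}
For a triangular automaton of size $N$ with $n$ clocks, we have
$|M|\leq N^{2^n-1}$ and $|M|\leq 2^{8n^3N}$. The elements of $M$ have size
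polynomial in $N$, and $M$ can be computed in time polynomial in $N|M|$.
\end{lemma}

\begin{proof}
Write $m\in M$ as a composition of updates. If none of them assigns $x_k$,
then $m_k=x_k$. Otherwise, let $C$ be the expression in the last assignment
to $x_k$, and let $m'\in M$ be the composition of the earlier updates. Then
\begin{equation}\label{eq:last}
m_k=C(m'_1,\dots,m'_{k-1}).
\end{equation}
Let $\mu_k$ be the number of tuples $(m_1,\dots,m_k)$ with $m\in M$. Then
$\mu_0=1$, and~\eqref{eq:last} gives
$\mu_k\leq\mu_{k-1}(1+|\Delta|\mu_{k-1})\leq N\mu_{k-1}^2$. The first bound
follows.

Let $D\leq2^N$ be the product of the denominators occurring in updates. In
each assigned expression $C$, the absolute values of the coefficients sum to
at most $2^N$. By~\eqref{eq:last} and induction on $k$, the coefficients of
$m_k$ lie in $D^{-k}\Z$ and their absolute values sum to at most $2^{kN}$.
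So $m$ is given by $n(n+1)$ coefficients $p/D^n$ with $p\in\Z$ and
$|p|\leq2^{2nN}$. This yields the second bound and the size of the elements.
Finally, $M$ is computed from the identity by composing with updates until no
new map appears.
\end{proof}

\subsection{Elimination of the highest clock}

\begin{proposition}\label{prop:elim}
Let $\B$ be a triangular automaton with $n\geq1$ clocks, size $N$ and monoid
$M$. In time polynomial in $N|M|$, one can build a triangular automaton $\B'$
with $n-1$ clocks which is bisimilar to $\B$ and whose monoid has at most
$|M|$ elements. The polynomial does not depend on $n$.
\end{proposition}

\begin{proof}
We write valuations of $X_n$ as $(v,y)$, with $v\in\R^{n-1}$ and $y\in\R$,
and updates as $u(v,y)=(\bar u(v),u_n(v,y))$.

\paragraph{Test points.}
Rewrite every comparison of $\B$ that depends on $x_n$ as $x_n\bowtie f$,
with $f$ over $X_{n-1}$. Let $H_0$ consist of $0$ and these expressions $f$.
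Define two finite sets of expressions over $X_{n-1}$:
\[
H=\{f\circ m\mid f\in H_0,\ m\in M\},\qquad
T=\Bigl\{\tfrac{f+g}{2},\ f-1,\ f+1\Bigm| f,g\in H\Bigr\}.
\]
Note that $H_0\subseteq H\subseteq T$. For $v\in\R^{n-1}$, the real line is
partitioned into the points $f(v)$, $f\in H$, and the open intervals that
they delimit. We call these parts \emph{$v$-cells}, and write $y\equiv_v z$
when $y$ and $z$ are in the same $v$-cell. Equivalently, $y-f(v)$ and
$z-f(v)$ have the same sign ($-$, $0$ or $+$) for all $f\in H$. Two
properties hold.
\begin{itemize}
\item[(a)] Every $v$-cell contains $t(v)$ for some $t\in T$.
\item[(b)] If $y\equiv_v z$, then $(v,y)$ and $(v,z)$ satisfy the same guards
  of $\B$, and $u_n(v,y)\equiv_{\bar u(v)}u_n(v,z)$ for every update $u$ of
  $\B$.
\end{itemize}
For (a), a bounded cell contains its midpoint, and an unbounded one contains
some $f(v)\pm1$. The first part of (b) holds because $H_0\subseteq H$. For
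the second part, if $u$ assigns $x_n$, then the two values are equal.
Otherwise they are $y$ and $z$, which compare in the same way with each
$f(\bar u(v))=(f\circ u)(v)$, since $f\in H$ implies $f\circ u\in H$.

\paragraph{States.}
The states of $\B'$ are the pairs $(q,t)\in Q\times T$. The initial one is
$(q_0,0)$ and the final ones form $F\times T$. We relate the configurations
\[
(q,(v,y))\ \text{of }\B\quad\text{and}\quad((q,t),v)\ \text{of }\B'
\qquad\text{when}\qquad y\equiv_v t(v).
\]
This relates the initial configurations and respects final states. We now
translate each edge of $\B$, and check that, from two related configurations
as above, the edge and its translations match each other.

\paragraph{Discrete edge.}
An edge $q\tr{\fee,a,u}q'$ gives, for all $t,t'\in T$, an edge
$(q,t)\tr{\psi,a,\bar u}(q',t')$, where $v\models\psi$ means
\[
(v,t(v))\models\fee\quad\text{and}\quad
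u_n(v,t(v))\equiv_{\bar u(v)}t'(\bar u(v)).
\]
By the description of $\equiv$ through signs, $\psi$ is a guard over
$X_{n-1}$. By (b), its truth value does not change if $t(v)$ is replaced by
$y$. So the new edge is enabled exactly when the old one is enabled and their
targets are related. By (a), such a $t'$ exists whenever the old edge is
enabled.

\paragraph{Delay edge of level $k<n$.}
An edge $q\tr{k}q'$ gives, for all $t\in T$, the delay edge
$(q,t)\tr{k}(q',0)$. The two edges allow the same changes of $v$. Since the
old one resets $x_n$, the targets are related.

\paragraph{Delay edge of level $n$.}
An edge $q\tr{n}q'$ gives, for all $t,t'\in T$, a discrete edge from $(q,t)$
to $(q',t')$ with label $\theta$, identity update, and guard
\[
t<t'\ \vee\ \Bigl(t=t'\wedge\bigwedge_{f\in H}t\neq f\Bigr).
\]
Suppose that $\B$ moves from $y$ to $y'>y$. If $y'\equiv_v y$, then their
cell is an open interval, and the step is matched with $t'=t$. Otherwise,
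choose by (a) some $t'$ with $t'(v)\equiv_v y'$. Cells are disjoint
intervals, so $t(v)<t'(v)$ and the step is matched again.

Conversely, suppose that $v$ satisfies the guard. If $t'(v)\not\equiv_v t(v)$,
then $t'(v)$ lies above the cell of $y$, and $\B$ moves to $y'=t'(v)$. If
$t'(v)\equiv_v t(v)$, then either disjunct forces this cell to be an open
interval, and $\B$ moves to any $y'>y$ in it. In both cases
$y'\equiv_v t'(v)$.

\paragraph{Size.}
We have $|H|\leq N|M|$ and $|T|\leq3|H|^2$. Each edge gives at most $|T|^2$
edges, each with $O(N+|H|)$ comparisons. By Lemma~\ref{lem:monoid}, all
expressions involved have size polynomial in $N$, and $\B'$ is computed in
time polynomial in $N|M|$. Finally, the monoid of $\B'$ consists of the maps
$(m_1,\dots,m_{n-1})$ with $m\in M$.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $\A$ be an ITA with $n$ clocks, and let $N$ be the size of $\B_\A$. A
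finite automaton bisimilar to $\B_\A$ can be built in time $N^{2^{O(n)}}$.
Hence $\A$ has an effectively regular untimed language, and reachability for
ITA can be decided in 2-EXPTIME, and in PTIME for each fixed number of
clocks.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:elim} $n$ times, starting from $\B_\A$. The
result has no clock and no delay edge, and its guards compare rational
numbers. Deleting the edges whose guard is false leaves a finite automaton.
With $\eps$ and $\theta$ read as the empty word, it accepts the untimed
language of $\A$.

Let $M$ be the monoid of $\B_\A$, and let $N_j$ be the size after $j$
eliminations. The monoids do not grow. So for some absolute constant $c$, the
next elimination takes time at most $(N_j|M|)^c$, and
$N_{j+1}|M|\leq(N_j|M|)^{c+1}$. Lemma~\ref{lem:monoid} gives
$N_0|M|\leq N^{2^n}$, hence $N_j|M|\leq N^{2^n(c+1)^j}$, and the total time
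is $N^{2^{O(n)}}$. To decide whether a state is reachable, make it the only
final state of $\A$ and test the finite automaton for emptiness.
\end{proof}

\noindent\textbf{Remark.} A state of the finite automaton is a tuple
$(q,\beta,t_n,\dots,t_1)$, where $t_k$ is the test point for $x_k$. It is
related only to configurations of $\A$ with state $q$, and its $\theta$-steps
match exactly the time steps of positive duration. We thus also obtain a time
abstract bisimulation with a finite system which preserves any labeling of
the states. This is the property used in~\cite{BHS12} for B\"uchi acceptance
and for \textsf{CTL}$^*$ model checking.

\subsection{Example}

Consider the following triangular automaton with two clocks, where identity
updates are omitted:
\[
p_0\tr{\ 1\ }p_1\tr{\ 2\ }p_2\tr{x_2<x_1,\ a,\ x_1:=1}p_3
\tr{x_2>x_1,\ b}p_4 .
\]
Here $H_0=\{0,x_1\}$ and $H=\{0,1,x_1\}$. The run whose two delays lead to
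the valuation $(3,\frac32)$ is matched along the following path of $\B'$,
shown with simplified guards:
\[
(p_0,0)\tr{\ 1\ }(p_1,0)\tr{x_1>-1,\ \theta}
\bigl(p_2,\tfrac{x_1+1}{2}\bigr)\tr{x_1>1,\ a,\ x_1:=1}(p_3,2)
\tr{x_1<2,\ b}(p_4,2).
\]
In $p_2$, the test point $\frac{x_1+1}{2}$ represents the cell $1<x_2<3$. The
edge labeled by $a$ overwrites $x_1$ and keeps $x_2$. This cell then merges
into the cell $x_2>1$, which is represented by the test point~$2$. A second
elimination replaces $x_1$ by rational constants.

\section{Complexity of reachability}\label{sec:short}

\subsection{The NEXPTIME procedure}

The procedure does not use Proposition~\ref{prop:elim}. It rests on
Lemma~\ref{lem:monoid} and on Lemma~\ref{lem:short}, which is proved in the
next subsection.

\begin{theorem}\label{thm:nexptime}
Reachability for ITA can be decided in NEXPTIME.
\end{theorem}

\begin{proof}
Let $\A$ be an ITA with $n$ clocks, and let $N$ be the size of $\B_\A$. By
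Lemma~\ref{lem:short} and the bound $|M|\leq2^{8n^3N}$, every reachable state
of $\B_\A$ is reached in $2^{O(n^4N)}$ steps. Guess a path of at most this
length from the initial state to the target, and introduce $n$ real unknowns
for the valuation at each position. The guards of $\B_\A$ are conjunctions.
So the path carries a run if and only if a system of linear equalities and
inequalities, of exponential size, has a solution.

Replace each strict inequality $C<C'$ by $C+\eta\leq C'$, where $\eta\leq1$
is one new unknown, and maximize $\eta$. The system has a solution exactly
when this linear program is feasible with a positive optimum. Feasibility and
the optimum of a rational linear program can be computed in time polynomial
in its binary size~\cite{Kha79}, so this test takes exponential time.
\end{proof}

\subsection{Length of shortest runs}

\begin{lemma}\label{lem:short}
Let $\B$ be a triangular automaton with $n$ clocks, states $Q$ and monoid
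$M$, and let $K=|Q||M|$. Every reachable state is reached by a run with fewer
than $K(K^2+1)^n$ steps.
\end{lemma}

\begin{proof}
Let $\rho$ be a shortest run to the state. A \emph{$k$-delay} is a step along
a delay edge of level $k$. If it starts from $(q,v)$, its \emph{context} is
$(q,v_1,\dots,v_{k-1})$ and its \emph{height} is $v_k$. For
$1\leq k\leq n+1$, a \emph{$k$-segment} is a contiguous part of $\rho$ with
no delay of level less than $k$.

\paragraph{Cutting rule.}
\emph{If two $k$-delays of $\rho$ have the same context, then the later one
has a strictly smaller height.} Otherwise the later one raises $x_k$ above
the height of the earlier one. Since it also resets all higher clocks, its
edge leads directly from the source configuration of the earlier one to the
target configuration of the later one. This would shorten $\rho$.

\paragraph{Delays of one level.}
We show that a $k$-segment with $k\leq n$ contains at most $K^2$ $k$-delays.
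Let $w$ be its first valuation. Mark each position of the segment with the
pair $(q,m)\in Q\times M$, where $q$ is the current state and $m$ is the
composition of the updates applied since the segment began. There are at most
$K$ marks.

The delays of the segment do not change $x_1,\dots,x_{k-1}$, and updates are
triangular. So these clocks always have the values $m_1(w),\dots,m_{k-1}(w)$.
It follows that $x_k$ has the value $m_k(w)$ after each update that assigns
it, as it does at the start of the segment. This equality then persists until
the next $k$-delay.

Cut the segment at the updates that assign $x_k$. This splits its $k$-delays
into non empty \emph{blocks}. We give each $k$-delay the mark of its source,
which determines its context.
\begin{itemize}
\item Within a block, heights increase. By the cutting rule the contexts are
  distinct, hence so are the marks. A block thus has at most $K$ elements.
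\item For the first delay of a block, the mark also determines the height,
  namely $m_k(w)$. By the cutting rule these first delays have distinct
  marks. There are thus at most $K$ blocks.
\end{itemize}

\paragraph{Induction on levels.}
Let $\ell_k$ be the largest number of positions in a $k$-segment. An
$(n+1)$-segment starting with valuation $w$ has no delay, so its
configurations have the form $(q,m(w))$ with $m\in M$. They are distinct by
minimality of $\rho$, hence $\ell_{n+1}\leq K$. For $k\leq n$, removing the
$k$-delays from a $k$-segment leaves at most $K^2+1$ parts, each of which is
a $(k+1)$-segment. Hence $\ell_k\leq(K^2+1)\ell_{k+1}$. Since $\rho$ is a
$1$-segment, it has at most $K(K^2+1)^n$ positions.
\end{proof}

\section{Conclusion}

The regularity of untimed languages and the complexity bounds
of~\cite{BHS12} for reachability follow from two features of ITA. Updates are
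triangular and generate a finite monoid. A delay increases one clock, keeps
the lower ones and leaves the higher ones null. These features allow us to
remove the clocks one by one, and to shorten runs level by level.

We have not considered lower bounds, nor the results of~\cite{BHS12} on timed
logics and expressiveness. It would be interesting to know whether a similar
elimination simplifies the treatment of auxiliary clocks~\cite{BHJL16}, where
a level holds several clocks, or of polynomial guards~\cite{BHPSS21}, where
test points are no longer affine.

\begin{thebibliography}{11}

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science} 126(2):183--235, 1994.

\bibitem{BH09}
B.~B\'erard and S.~Haddad.
Interrupt timed automata.
In \emph{FoSSaCS 2009}, LNCS 5504, pages 197--211. Springer, 2009.

\bibitem{BH22}
B.~B\'erard and S.~Haddad.
Revisiting reachability in polynomial interrupt timed automata.
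\emph{Information Processing Letters} 174:106208, 2022.

\bibitem{BHJL16}
B.~B\'erard, S.~Haddad, A.~Jovanovi\'c and D.~Lime.
Interrupt timed automata with auxiliary clocks and parameters.
\emph{Fundamenta Informaticae} 143:235--259, 2016. arXiv:1409.2408.

\bibitem{BHPSS21}
B.~B\'erard, S.~Haddad, C.~Picaronny, M.~Safey El Din and M.~Sassolas.
Polynomial interrupt timed automata: verification and expressiveness.
\emph{Information and Computation} 277:104580, 2021.

\bibitem{BHS12}
B.~B\'erard, S.~Haddad and M.~Sassolas.
Interrupt timed automata: verification and expressiveness.
\emph{Formal Methods in System Design} 40(1):41--87, 2012. arXiv:1203.6453.

\bibitem{FR75}
J.~Ferrante and C.~Rackoff.
A decision procedure for the first order theory of real addition with order.
\emph{SIAM Journal on Computing} 4(1):69--76, 1975.

\bibitem{HKPV98}
T.~A. Henzinger, P.~W. Kopke, A.~Puri and P.~Varaiya.
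What's decidable about hybrid automata?
\emph{Journal of Computer and System Sciences} 57(1):94--124, 1998.

\bibitem{Kha79}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady} 20:191--194, 1979.

\bibitem{LW93}
R.~Loos and V.~Weispfenning.
Applying linear quantifier elimination.
\emph{The Computer Journal} 36(5):450--462, 1993.

\bibitem{Zas75}
T.~Zaslavsky.
Facing up to arrangements: face-count formulas for partitions of space by
hyperplanes.
\emph{Memoirs of the American Mathematical Society} 154, 1975.

\end{thebibliography}

\end{document}
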